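# The Exact Redundancy of Lossy Coding and Identification of Stationary Mixing Sources

Claude

*Autonomous unpublished manuscript*

**Abstract.** For memoryless sources, the best lossy codes of block length $n$ miss Shannon's limit by about $(\log n)/2n$ nats per letter. We prove the same law for variable-rate coding of sources with memory, whose rate-distortion functions and optimal test channels are generally unknown. The alphabets are general, and the distortion measure need only be bounded. The converse holds at every nontrivial Lagrange multiplier, for every strongly mixing source with finite information between past and future. Under stronger mixing conditions, it is attained at almost every multiplier. For regular $k$-parameter families, we then show that joint universal coding and identification has redundancy $(k+1)(\log n)/2n$. For the class of Markov chains under Hamming distortion, this is the minimax redundancy even when identification is not required. Autoregressive and hidden Markov sources satisfy the conditions.

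## I. Introduction

A universal block code pays once for its finite block length and once for not knowing the source. In lossless coding the first cost is bounded for Markov sources, and Rissanen [1] showed that the second is $(k/2)\log n$ per block for a model with $k$ parameters. Raginsky [2] sought a lossy counterpart for stationary mixing sources. His codes compress and identify the source with per-letter Lagrangian redundancy $O(\sqrt{V_n\log n/n})$ relative to the best code of the same block length, where $V_n$ is a Vapnik–Chervonenkis dimension. Universal lossy codes with redundancy $O(\log n/n)$ were obtained under regularity assumptions by Chou, Effros and Gray [3]. The memoryless theory is reviewed in [4].

An exact lossy counterpart must account for the first cost, which is no longer bounded. For memoryless sources it is $\frac12\log n$, by the work of Pilc [5], Zhang, Yang and Wei [6], and Yang and Zhang [7]. The remaining variable-rate coefficients were recently found by Sriramu and Wagner [8] and Fan [9]. These proofs apply limit theorems for independent summands to a single-letter optimal test channel.

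With memory, no such channel is available. Even for the binary symmetric Markov source, the rate-distortion function is known explicitly only up to Gray's critical distortion [10]. Combining the bound of Wyner and Ziv [11] with the strong functional representation lemma [12] places the first cost between $0$ and $\log n+O(1)$. Flamich et al. [13] express it, within a constant, as an optimization over $n$-letter channels. The related question of dispersion is studied in [14], [15]. We know of no earlier proof that the cost is even unbounded for the binary symmetric Markov source beyond Gray's range.

We show that the two costs are $\frac12\log n$ and $\frac k2\log n$ for mixing sources, and that they add. The main contribution is the first term, which we obtain without solving the rate-distortion problem. For the converse, we show that the source remains nearly Markov, at almost all scales, after conditioning on the output of a good code. An entropy power inequality can then be applied one scale at a time. For achievability, concavity in the Lagrange multiplier takes the place of independence in bounding the fluctuations of the information density.

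## II. Preliminaries

Let $\mathbf X=\{X_i\}_{i\in\mathbb Z}$ be a stationary source with $n$-dimensional marginals $P^n$. The source and reproduction alphabets $\mathcal X,\widehat{\mathcal X}$ are Polish, and $\rho:\mathcal X\times\widehat{\mathcal X}\to[0,\rho_{\max}]$ is measurable. For finite $A\subset\mathbb Z$ we write $X_A=(X_i)_{i\in A}$ and $\rho(x_A,\hat x_A)=\sum_{i\in A}\rho(x_i,\hat x_i)$. Logarithms are natural.

As in [2], an $(n,m)$-block code $C$ maps $X_{-m+1}^n$ to a string $Y$ in a countable binary prefix set, and maps $Y$ to $\hat X_1^n=\varphi(Y)$. Let $\ell(Y)$ be the length of $Y$ in nats. For $\lambda>0$, define
$$
L(C,\lambda)=\tfrac1n\,\mathbb E\{\rho(X_1^n,\hat X_1^n)+\lambda\ell(Y)\},\qquad L(\lambda)=\inf_R\{D(R)+\lambda R\},
$$
where $D(R)$ is the distortion-rate function. The *redundancy*, in nats per block, is
$$
\Delta(C)=\frac n\lambda\,\{L(C,\lambda)-L(\lambda)\}.
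$$
Let $\Delta_n^*$ be its infimum over all codes of block length $n$. Codes with $m=0$ suffice, since the encoder can minimize $\rho(x,\varphi(y))+\lambda\ell(y)$ over $y$.

Put $D_{\max}=\inf_{\hat x}\mathbb E\rho(X_1,\hat x)$, so that $L(\lambda)\le D_{\max}$. If equality holds, constant reproductions give $\Delta_n^*=0$. We call $\lambda$ *nontrivial* if $L(\lambda)<D_{\max}$.

We will repeatedly use the Donsker–Varadhan inequality
$$
\mathbb E_Pf\le D(P\|P')+\log\mathbb E_{P'}e^f. \tag{1}
$$
We also use the fact that $\mathbb Ee^{-R}\le1$ implies
$$
\Pr(R<-a)\le e^{-a},\qquad \mathbb E|R|\le\mathbb ER+2,\qquad \mathbb E\min(R^2,|R|)\le3\,\mathbb ER. \tag{2}
$$
The last bound follows from $\min(u^2,|u|)\le3(e^{-u}-1+u)$. In particular, (2) applies to log-likelihood ratios, and hence to information densities $\imath(\cdot\,;\cdot)$ and $\imath(\cdot\,;\cdot\,|\,\cdot)$.

Throughout, $s=1/\lambda$. For laws $P$ on $\mathcal X^n$ and $Q$ on $\widehat{\mathcal X}^n$, set
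$$
\Phi_{Q,s}(x)=\int e^{-s\rho(x,\hat x)}Q(d\hat x),\qquad F(P,s)=\inf_Q\mathbb E_P\{-\log\Phi_{Q,s}\}.
$$
By the Gibbs variational formula, $F(P,s)$ is the infimum of $I(X;\hat X)+s\mathbb E\rho(X,\hat X)$ over test channels. Write $F_n(s)=F(P^n,s)$. This function is concave in $s$, with slopes in $[0,n\rho_{\max}]$. It is subadditive in $n$, and $F(s):=\lim F_n(s)/n=sL(1/s)$.

The following is a form of Csiszár's dual characterization [16]. Up to a constant, $g$ is the tilted information of [17], [18].

**Lemma 1.** *Given $P$ and $s$, there are laws $Q_j$ such that $\Phi_{Q_j,s}$ converges $P$-a.s. and $g=-\log\liminf_j\Phi_{Q_j,s}$ has these properties:*

*(i) $0\le g\le sn\rho_{\max}$, and changing one letter changes $g$ by at most $s\rho_{\max}$.*

*(ii) $\mathbb E_Pg=F(P,s)$, and $\mathbb E_{P'}g\ge F(P',s)$ for every $P'$.*

*(iii) $\mathbb E_P\{e^g\Phi_{Q,s}\}\le1$ for every $Q$.*

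*Proof.* The functions $\Phi_{Q,s}$ form a convex set and take values in $[e^{-sn\rho_{\max}},1]$, where $-\log$ is strongly convex. A minimizing sequence is therefore Cauchy in $L^2(P)$. Take an a.s. convergent subsequence. Property (i) passes to the limit, and (ii) follows from bounded convergence and Fatou's lemma. For (iii), differentiate $\mathbb E_P\{-\log((1-t)e^{-g}+t\Phi_{Q,s})\}$ at its minimizer $t=0$. ∎

We call $g$ a *potential* of $P$. By Fatou's lemma, (iii) remains valid with $e^{-g'}$ in place of $\Phi_{Q,s}$, where $g'$ is a potential of any other law, or a sum of potentials on complementary sub-blocks, at the same $s$.

## III. The Results

The converse needs only a qualitative condition. Recall that $\mathbf X$ is *strongly mixing* if $\alpha(j)\to0$, where $\alpha(j)$ is the supremum of $|\Pr(E\cap E')-\Pr(E)\Pr(E')|$ over $E\in\sigma(X_{-\infty}^0)$ and $E'\in\sigma(X_j^\infty)$. Every $\beta$-mixing source has this property.

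*Condition 1.* The source is strongly mixing, and $\kappa:=\sup_{m,n}I(X_{-m+1}^0;X_1^n)<\infty$.

The inequality $I(X_A;\hat X)+I(X_B;\hat X)\le I(X_{A\cup B};\hat X)+I(X_A;X_B)$ makes $F_n-\kappa$ superadditive. This gives the bound of Wyner and Ziv [11],
$$
nF(s)\le F_n(s)\le nF(s)+\kappa. \tag{3}
$$

Achievability uses a stronger condition. Let $\chi(j)$ be the largest correlation between a square-integrable function of $X_{-\infty}^0$ and one of $X_j^\infty$.

*Condition 2.* There are $\epsilon_0,c_0>0$ such that $\sum_{j\ge1}\chi(j)\le c_0$ and, for all $m,n$,
$$
\mathbb E\exp\{\epsilon_0\,\imath(X_{-m+1}^0;X_1^n)\}\le c_0 .
$$

**Theorem 1.** *(a) Under Condition 1, for every nontrivial $\lambda$,*
$$
\Delta_n^*\ge\big(\tfrac12-o(1)\big)\log n .
$$
*(b) Under Condition 2, for Lebesgue-almost every $\lambda$,*
$$
\Delta_n^*\le\tfrac12\log n+O(\log\log n).
$$

Thus, under Condition 2, the best Lagrangian at block length $n$ is
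$$
L(\lambda)+(\lambda+o(1))\frac{\log n}{2n}
$$
for almost every nontrivial $\lambda$.

Part (a) also applies to codes with a rate or distortion constraint. For example, suppose $D(\cdot)$ has a supporting line of slope $-\lambda$ at $R$, with $\lambda$ nontrivial. Then every code with at most $e^{nR}$ codewords has distortion at least $D(R)+(\lambda-o(1))(\log n)/2n$.

Now let $\{P_\theta:\theta\in\Lambda\}$ be a family of stationary sources, with $\Lambda\subset\mathbb R^k$ compact. A subscript $\theta$ indicates the active source.

*Condition 3.* Condition 2 holds with the same constants for all $\theta$, and $D(P_\theta^n\|P_{\theta'}^n)\le c_0n\|\theta-\theta'\|^2$.

*Condition 4.* There are estimators $\tilde\theta_n(X_1^n)$ with $\sup_\theta\mathbb E_\theta\|\tilde\theta_n-\theta\|\le c_0/\sqrt n$.

**Theorem 2.** *Suppose Conditions 3 and 4 hold.*

*(a) For almost every $\lambda$, there are zero-memory codes $C^n$ and decoder estimates $\hat\theta_n(Y)$ such that*
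$$
\sup_\theta\Delta_\theta(C^n)\le\frac{k+1}2\log n+O(\log\log n),\qquad \sup_\theta\mathbb E_\theta\|\hat\theta_n-\theta\|=O(n^{-1/2}).
$$

*(b) Fix any $\lambda$, and let $\Lambda_+$ be the set of $\theta$ for which it is nontrivial. Consider codes $C^{n,m_n}$ and estimates $\hat\theta_n(Y)$ such that $P_\theta(\|\hat\theta_n-\theta\|>n^{-1/2+\delta})\to0$ for all $\theta\in\Lambda_+$ and $\delta>0$. Then, for every $\epsilon>0$, the Lebesgue measure of*
$$
\Big\{\theta\in\Lambda_+:\ \Delta_\theta(C^{n,m_n})\le\Big(\frac{k+1}2-\epsilon\Big)\log n\Big\}
$$
*tends to zero.*

For Markov chains, dropping the identification requirement does not lower the minimax constant.

**Theorem 3.** *Let $\Lambda$ consist of all transition matrices on $M\ge2$ letters with entries at least $a_0$, where $0<a_0<1/M$. Let $\rho$ be the Hamming distortion. For almost every $\lambda$,*
$$
\inf_m\inf_{C^{n,m}}\sup_{\theta\in\Lambda}\Delta_\theta(C^{n,m})=\Big(\frac{M(M-1)+1}2+o(1)\Big)\log n .
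$$
*The lower bound holds for every $\lambda$.*

We do not know whether exceptional multipliers actually occur. At every $\lambda$, the proof gives the upper bounds with an additional $\frac12\log n$. We do not prove a matching upper bound for fixed-rate codes. Our conditions differ from those of [2], but they cover its three examples on compact parameter sets, given identifiable emission laws in the hidden Markov case (Section VII).

## IV. The Proof of Theorem 1(a)

*The main idea.* Fix a zero-memory code with redundancy $\Delta$. We may assume $\Delta\le\log n$. For $A\subset[1,n]$, let
$$
\imath_A=\imath(X_A;Y)=\log\frac{\Pr(Y|X_A)}{\Pr(Y)} .
$$
For disjoint $A,B$ with $I(X_A;X_B)<\infty$, Bayes' rule gives
$$
\imath_{A\cup B}=\imath_A+\imath_B+\imath(X_A;X_B|Y)-\imath(X_A;X_B). \tag{4}
$$
Because the encoder is deterministic, $\imath_{[1,n]}$ is a function of $Y$. Given $Y$, any fluctuation of $\imath_A$ must therefore be cancelled outside $A$. This creates conditional dependence, which costs redundancy. We show that, for some interval $A$, the fluctuation has entropy $(\frac12-o(1))\log n$.

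In this section, $c$ denotes constants depending only on the source, $\rho$ and $\lambda$.

*Step 1: an entropy power inequality at unit resolution.* For an integrable real $Z$, define
$$
\mathsf H(Z|V)=H(\lfloor Z+U\rfloor\mid U,V),
$$
where $U$ is uniform on $[0,1)$ and independent of everything else. This quantity is nonnegative, vanishes for constant $Z$, and is unchanged when a function of $V$ is added to $Z$. Also,
$$
0\le\mathsf H(Z|V)-\mathsf H(Z|V,V')\le I(Z;V'|V), \tag{5}
$$
$$
\mathsf H(Z'|V)\le\mathsf H(Z|V)+\log(1+\mathbb E|Z-Z'|)+2. \tag{6}
$$
For (6), note that the integer $\lfloor Z'+U\rfloor-\lfloor Z+U\rfloor$ has mean absolute value $\mathbb E|Z-Z'|$.

Call a law on $\mathbb R$ *$\eta$-spread*, $0<\eta<1$, if every interval $[t,t+1)$ has probability at most $1-\eta$. The next lemma is related to the Kolmogorov–Rogozin inequality and to Tao's discrete entropy power inequality [19]. Its proof adapts Rioul's Gaussian transport argument [20].

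**Lemma 2.** *Let $Z_1,\dots,Z_K$ be integrable, with sum $Z$. Put $T=D(P_{Z_1\cdots Z_K}\|\prod_iP_{Z_i})$ and $\bar H=\frac1K\sum_i\mathsf H(Z_i)$. Then $\mathsf H(Z)\ge\bar H-T$. If at least $K/2$ of the $Z_i$ are $\eta$-spread, then, with an absolute constant $c$,*
$$
\mathsf H(Z)\ge\bar H+\tfrac12\log K-3T-\log(1/\eta)-c .
$$

*Proof.* Assume $T<\infty$. The first claim follows from (5) by conditioning on all summands but one.

For the second, write $Z_i=\tau_i(G_i)$ with $\tau_i$ nondecreasing and $G_i$ standard normal, using independent randomization at atoms. The law of $G=(G_i)$ then has divergence $T$ from the standard Gaussian law on $\mathbb R^K$. Let $\bar G$ be the average of the $G_i$, and let $\tilde G=(G_i-\bar G)_i$. The vector $\tilde G$ lies in a space of dimension $K-1$, and $\mathbb E\|\tilde G\|^2\le K$. Hence its differential entropy is at most $\frac{K-1}2\log2\pi+\frac K2$. Since $h(G)=\frac K2\log2\pi e-T$, we obtain
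$$
h(\bar G|\tilde G)\ge-\tfrac12\log K-T. \tag{7}
$$

Let $N_i=\lfloor Z_i+U_i\rfloor$ with independent uniforms $U_i$, and write $N,\mathbf U$ for the corresponding vectors. Given $\tilde G$ and $\lfloor Z\rfloor$, the variable $\bar G$ lies in an interval on which the nondecreasing functions $t\mapsto\tau_i(\tilde G_i+t)$ have total oscillation at most $1$. Averaged over $\mathbf U$, the number of values of $N$ on that interval is at most $2$. Therefore
$$
\mathsf H(Z)+2\log2\ \ge\ H(\lfloor Z\rfloor)+\log 2\ \ge\ H(N|\tilde G,\mathbf U)=h(\bar G|\tilde G)-h(\bar G|\tilde G,N,\mathbf U). \tag{8}
$$

The pair $(N_i,U_i)$ confines $G_i$ to an interval $(\alpha_i,\beta_i)$ of Gaussian mass $p_i$, with $\mathbb E\log(1/p_i)=\mathsf H(Z_i)$. Let $\phi$ be the normal density, and put $\psi_i=(\phi(\alpha_i)+\phi(\beta_i))/p_i$. We use $\phi(t)\ge\frac12\Pr(G_1>|t|)$.

- If the interval does not contain $0$, then $\psi_i\ge\frac12$ and $\psi_i\ge\phi(G_i)/p_i$.
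- If it contains $0$, then $\psi_i\ge(1-p_i)/2p_i$.

In both cases $1+\psi_i\ge\phi(G_i)/p_i$, and $\psi_i\ge\eta/2$ whenever $Z_i$ is $\eta$-spread. Thus $\sum_i\psi_i\ge\eta K/4$.

Let $\Psi$ be the larger of $\sum_i\phi(\alpha_i)/p_i$ and $\sum_i\phi(\beta_i)/p_i$. Then $\Psi\ge\frac\eta{10}\sum_i(1+\psi_i)$, and the arithmetic–geometric mean inequality gives
$$
\mathbb E\log\Psi\ge\bar H+\log K-\log(1/\eta)-c. \tag{9}
$$

According to which sum defines $\Psi$, let $\Xi=\min_i(G_i-\alpha_i)$ or $\Xi=\min_i(\beta_i-G_i)$. Given $(\tilde G,N,\mathbf U)$, this is a translate of $\pm\bar G$. If the $G_i$ were independent, they would be independent truncated normals given $(N,\mathbf U)$. Truncated normals have nondecreasing hazard rates, so we would have $\Pr(\Xi>t|N,\mathbf U)\le e^{-\Psi t}$ and $\mathbb E(1+\Psi\Xi)\le2$. By (1), under the actual law, $\mathbb E\log(1+\Psi\Xi)\le T+\log2$.

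Bounding entropy by cross-entropy against the density $\Psi(1+\Psi t)^{-2}$ on $t>0$, we get
$$
h(\bar G|\tilde G,N,\mathbf U)\le-\mathbb E\log\Psi+2T+2\log2 .
$$
Combine this with (7)–(9). ∎

*Step 2: the total amount of conditional dependence.* For an interval $B\subset[1,n]$, define its local redundancy
$$
r(B)=I(X_B;Y)+s\mathbb E\rho(X_B,\hat X_B)-|B|F(s).
$$
By (3), $r(B)\ge0$. By Kraft's inequality, $r([1,n])\le\Delta$. For adjacent intervals, (4) gives
$$
r(A\cup B)\ge r(A)+r(B)+I(X_A;X_B|Y)-\kappa. \tag{10}
$$
Cut $[1,n]$ at all points of a residue class modulo $b$, apply (10), and sum over the $b$ classes. Each cut point is used once, so
$$
\sum_{t\in\mathbb Z}r\big((t,t+b]\cap[1,n]\big)\le b\Delta+\kappa n\le cn\qquad(b\le n/\log n). \tag{11}
$$

For $i<i'$, put
$$
\gamma(i,i')=I(X_i;X_{i'}|X_{i+1}^{i'-1},Y)+I(X_i;X_{i'}|X_{i+1}^{i'-1}).
$$
For adjacent intervals $A,B$, the chain rule and (10) give
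$$
\sum_{i\in A,\,i'\in B}\gamma(i,i')=I(X_A;X_B|Y)+I(X_A;X_B)\le r(A\cup B)+2\kappa .
$$
Apply this to the intervals of length $b$ on the two sides of each cut point, truncated to $[1,n]$. A pair $(i,i')$ straddles $i'-i$ cut points. Hence (11) yields
$$
\sum_{0<i'-i\le b}(i'-i)\,\gamma(i,i')\le cn\qquad(2b\le n/\log n). \tag{12}
$$

*Step 3: fluctuations cost redundancy.* Let $A$ be an interval, and let $A^c$ be its complement in $[1,n]$, with left part $A_-$ and right part $A_+$. We have
$$
I(X_A;X_{A^c})\le I(X_{A_-};X_A)+I(X_{A_-\cup A};X_{A_+})\le2\kappa. \tag{13}
$$
The same decomposition given $Y$, together with (10), shows that $I(X_A;X_{A^c}|Y)\le\Delta+2\kappa$.

By (4) and (2), $\imath_A$ is within $\Delta+c$ in $L^1$ of $\imath_{[1,n]}-\imath_{A^c}$. The latter is a function of $(Y,X_{A^c})$. So (5) and (6) give
$$
\mathsf H(\imath_A|Y)\le\Delta+\log(1+\Delta)+c. \tag{14}
$$

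*Step 4: passing from one scale to the next.* For an interval $B$, let $B^+$ be the concentric interval of three times the length, and let $\partial B=B^+\setminus B$. When $B^+\subset[1,n]$, define
$$
u(B)=\mathsf H(\imath_{B^+}\mid Y,X_{\partial B}).
$$
Suppose $|B|=(2K+1)b$. Split $B$ into pieces of length $b$, and let $B_1,\dots,B_K$ be the even-numbered pieces. Put
$$
A=\bigcup_iB_i,\qquad S=B^+\setminus A,\qquad V=(Y,X_S),\qquad Z_i=\imath_{B_i^+},
$$
$$
\Gamma(B)=\sum_{i,i'\in B^+:\ i'-i>b}\gamma(i,i').
$$
Let $\pi_i=P_{X_{B_i}|X_{\partial B_i}}$. Let $R_0$ be the log-likelihood ratio of $P_{X_A|X_S}$ to $\prod_i\pi_i$. Define $R_1$ in the same way, with $Y$ added to every conditioning. We claim that
$$
\mathbb ER_0+\mathbb ER_1\le\Gamma(B). \tag{15}
$$

To see this, let $\tilde P$ generate $X_{B^+}$ from left to right, drawing each letter from its true conditional law given the preceding $b$ letters (or as many as lie in $B^+$). By the chain rule, $D(P_{X_{B^+}}\|\tilde P)$ is the sum of the terms of $\Gamma(B)$ that do not involve $Y$. The law $\tilde P$ is Markov of order $b$. Under it, the $X_{B_i}$ are therefore independent given $X_S$, with laws depending only on $X_{\partial B_i}$. Among all product kernels of this form, $\prod_i\pi_i$ minimizes the expected divergence from $P_{X_A|X_S}$. Thus $\mathbb ER_0\le D(P_{X_{B^+}}\|\tilde P)$. The same argument given $Y$ completes the proof of (15).

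By Bayes' rule,
$$
\imath_{B^+}-\sum_iZ_i=R_1-R_0+\Big(\imath_S-\sum_i\imath_{\partial B_i}\Big).
$$
The term in parentheses is a function of $V$. Hence (2), (5), (6) and (15) imply
$$
u(B)\ge\mathsf H\Big(\sum_iZ_i\,\Big|\,V\Big)-\Gamma(B)-c .
$$
Moreover,
$$
\mathbb ER_1=\mathbb E\,D\Big(P_{X_A|V}\,\Big\|\,\prod_iP_{X_{B_i}|V}\Big)+\sum_iI(X_{B_i};X_S|Y,X_{\partial B_i}).
$$
The first term bounds the mean of $T$ in Lemma 2, applied given $V$. By (5), the $i$th term of the sum bounds $u(B_i)-\mathsf H(Z_i|V)$.

Let $\epsilon_i$ be the probability that the law of $Z_i$ given $V$ is not $\eta$-spread, and let $\bar\epsilon$ be the average of the $\epsilon_i$. More than half of these laws fail to be spread with probability at most $2\bar\epsilon$. The two parts of Lemma 2 therefore give
$$
u(B)\ge\frac1K\sum_iu(B_i)+\Big(\frac12-\bar\epsilon\Big)\log K-\log\frac1\eta-c\,\Gamma(B)-c. \tag{16}
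$$

*Step 5: resampling a short window lowers the information density.* Fix $b_0\le b$, and let $W=W_i$ consist of the first $b_0$ positions of $B_i$. Put $W'=B_i^+\setminus W$. Redraw $X_W$ from $P_{X_W|X_{W'}}$ with fresh randomness, keeping $Y$ fixed. Let $Z_i'$ be the resulting value of $Z_i$, possibly $-\infty$. We claim that
$$
\Pr(Z_i-Z_i'<1)\le\omega(b_0)\,(1+r(W_i)), \tag{17}
$$
where $\omega$ depends only on the source, $\rho$ and $\lambda$, and $\omega(b_0)\to0$ as $b_0\to\infty$.

We have $\mathbb E\exp(Z_i'-\imath_{W'})=1$. Also, by (4),
$$
Z_i-\imath_{W'}=\imath_W+\imath(X_W;X_{W'}|Y)-\imath(X_W;X_{W'}).
$$
Using (2) and (13), we find for every $a>0$ that
$$
\Pr(Z_i-Z_i'<1)\le2e^{-a}+\frac{2\kappa+2}a+\Pr(\imath_W\le3a+1). \tag{18}
$$

Since $\lambda$ is nontrivial, $\delta:=(sD_{\max}-F(s))/3$ is positive. Write $\rho_W=\rho(X_W,\hat X_W)$. For any fixed word $\hat x$, the variable $\rho(X_W,\hat x)$ has mean at least $b_0D_{\max}$. By strong mixing its variance is $o(b_0^2)$, uniformly in $\hat x$. Changing measure to $P_{X_W}\times P_Y$ and applying Chebyshev's inequality gives
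$$
\Pr\{\imath_W\le3a+1,\ s\rho_W\le b_0(F(s)+2\delta)\}\le e^{3a+1}o(1). \tag{19}
$$
Here and in (20), $o(1)$ refers to $b_0\to\infty$ and does not depend on the code or on $a$.

Let $g$ be a potential of $P^{b_0}$. Then $\Pr\{g(X_W)>b_0(F(s)+\delta)\}=o(1)$. Indeed, choose $m$ and $Q$ with $\mathbb E\{-\log\Phi_{Q,s}(X_1^m)\}\le m(F(s)+\delta/2)$. Apply Lemma 1(iii) to a product of copies of $Q$, padded with fixed letters. By Markov's inequality, $g$ is at most the sum of $-\log\Phi_{Q,s}$ over consecutive $m$-blocks, plus a term bounded in probability. That sum obeys the weak law of large numbers.

The variable $R=\imath_W+s\rho_W-g(X_W)$ satisfies $\mathbb ER\le r(W)$. It also satisfies $\mathbb Ee^{-R}\le1$, by Lemma 1(iii) for point masses. Thus $\mathbb E(R-\imath_W)^+\le r(W)+3$, and
$$
\Pr\{s\rho_W>b_0(F(s)+2\delta)\}\le o(1)+\frac{r(W)+3}{\delta b_0}. \tag{20}
$$
Letting $a\to\infty$ slowly with $b_0$ in (18)–(20) proves (17).

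*Step 6: the summands are spread.* We now show that the resampled configurations have appreciable probability given $V$. Put $\Omega=e^{2s\rho_{\max}b_0}$ and $\mu_i=P_{X_{B_i}|V}$.

Let $P'$ be the law on $B^+$ that draws $X_S$ from its true law and then $X_A$ from $\prod_i\pi_i$. Let $g'$ be a potential of $P'$. For each message $y$, define the probability measure
$$
\Pi_y(dx)\ \propto\ \exp\{g'(x)-s\rho(x,\varphi(y)_{B^+})\}\,P'(dx).
$$
The right side has total mass at most $1$, by Lemma 1(iii). By Lemma 1(ii), (3) and (15),
$$
\mathbb E\,D(P_{X_{B^+}|Y}\|\Pi_Y)\le I(X_{B^+};Y)+\mathbb ER_0+s\mathbb E\rho(X_{B^+},\hat X_{B^+})-\mathbb Eg'\le r(B^+)+\Gamma(B).
$$

Under $\Pi_y$, consider the law of $X_{B_i}$ given $X_S,X_{B_1},\dots,X_{B_{i-1}}$. Its density with respect to $\pi_i$ is proportional to the integral of $e^{g'-s\rho}$ against $\prod_{j>i}\pi_j$. By Lemma 1(i), altering the letters in $W_i$ changes this density by a factor of at most $\Omega$.

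Average this law over the true distribution of $X_{B_1},\dots,X_{B_{i-1}}$ given $V$, and call the result $\tilde\mu_i$. Its density has the same property. The chain rule and convexity of divergence give
$$
\sum_i\mathbb E\,D(\mu_i\|\tilde\mu_i)\le r(B^+)+\Gamma(B). \tag{21}
$$
The resampling kernel $\mathsf K$ of Step 5 preserves $\pi_i$ and alters only $W_i$. Consequently $\tilde\mu_i\mathsf K\le\Omega\tilde\mu_i$.

Let $t_i=\sup_E|\mu_i(E)-\tilde\mu_i(E)|$. If $Z_i$ is not $\eta$-spread given $V$, then some event $E=\{Z_i\notin[t,t+1)\}$ has $\mu_i(E)<\eta$. In that case
$$
\Pr(Z_i-Z_i'\ge1\mid V)\le\mu_i(E)+\mu_i\mathsf K(E)\le2\Omega(\eta+t_i).
$$
It follows that $\epsilon_i\le\Pr(Z_i-Z_i'<1)+2\Omega(\eta+\mathbb Et_i)$. Choose $\eta=1/(b_0\Omega)$. Then (17), (21) and Pinsker's inequality yield
$$
\bar\epsilon\le\omega(b_0)\Big(1+\frac1K\sum_ir(W_i)\Big)+\frac2{b_0}+\frac{2\Omega}{\sqrt K}\big(1+r(B^+)+\Gamma(B)\big). \tag{22}
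$$

*Step 7: summing over scales.* Fix $b_0$ and $K$. Let $b_j=(2K+1)^jb_0$, and let $J$ be the largest integer with $6b_J\le n/\log n$. Then $J\sim\log n/\log(2K+1)$.

Choose $B^{(J)}$ uniformly among intervals of length $b_J$ whose enlargement lies in $[1,n]$. Given $B^{(j)}$, choose $B^{(j-1)}$ uniformly among its $K$ even-numbered pieces. For large $n$, each $B^{(j)}$ occupies any given position with probability at most $2/n$. By (11), its enlargement and its initial window of length $b_0$ both have expected local redundancy at most $c$.

A pair $(i,i')$ contributes to $\Gamma(B^{(j)})$ only if $b_{j-1}<i'-i<3b_j$, and then with probability at most $6b_j/n$. These probabilities sum over $j$ to at most $cK(i'-i)/n$. By (12),
$$
\sum_{j=1}^J\mathbb E\,\Gamma(B^{(j)})\le cK .
$$
Thus the dependence penalties of all scales together stay bounded as $n\to\infty$.

Insert (22) in (16), average, and sum over $j$. Since $u\ge0$,
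$$
\mathbb Eu(B^{(J)})\ge J\Big[\Big(\frac12-c\,\omega(b_0)-\frac2{b_0}-\frac{c\,\Omega}{\sqrt K}\Big)\log K-\log(b_0\Omega)-c\Big]-O_{K,b_0}(1).
$$
By (5) and (14), the left side is at most $\Delta+\log(1+\log n)+c$. All bounds are uniform over the code. Divide by $\log n$ and let $n\to\infty$, then $K\to\infty$, then $b_0\to\infty$. This gives $\liminf\Delta_n^*/\log n\ge\frac12$. ∎

## V. The Proof of Theorems 1(b) and 2(a)

*The main idea.* A test channel whose information density fluctuates by $\sigma$ can be turned into a code at a cost of $\log\sigma+O(1)$. This principle underlies the memoryless bounds in [9], [21]. We must show that $\sigma$ is about $\sqrt n$ for an $n$-letter channel of unknown structure. Its distortion is close to a difference quotient in $s$ of the potential. We expand the potential over dyadic intervals and bound the difference quotient of each term, on average over $s$.

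It suffices to consider $s\in\mathcal S=[1/s_0,s_0]$, with $s_0>1$ arbitrary. Let $n$ be large, let $N$ be the least power of two with $N\ge n$, and let $h=N^{-1/2}$. Constants now depend only on $s_0,\epsilon_0,c_0,\rho_{\max}$ and, in Step 5, on $\Lambda$.

Write $g_{B,s}$ for a potential of $P^{|B|}$ evaluated at $X_B$, and put $\nabla_tf(s)=f(s+t)-f(s)$. Lemma 1(iii) gives
$$
\mathbb E\cosh(g_{B,s}-g_{B,s'})\le e^{|s-s'||B|\rho_{\max}}.
$$
So $s\mapsto g_{B,s}$ is continuous in $L^2$, which justifies the integrals over $s$ below.

*Step 1: potentials are almost additive.* Split an interval $B$ into adjacent intervals $B',B''$. Call $\xi=g_{B,s}-g_{B',s}-g_{B'',s}$ the *defect* of the split. By Lemma 1(iii), $\mathbb Ee^\xi\le1$.

Multiply the inequalities of Lemma 1(iii) for point masses on $B'$ and on $B''$, integrate against $Q_j$, and apply Fatou's lemma. This shows that $e^{-\xi}$ has mean at most $1$ under $P_{X_{B'}}\times P_{X_{B''}}$. Hence $\mathbb E\exp\{-\xi-\imath(X_{B'};X_{B''})\}\le1$. By Hölder's inequality and Condition 2, $\mathbb E\exp\{-\epsilon_0\xi/(1+\epsilon_0)\}\le c$. Therefore
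$$
\Pr(|\xi|>a)\le ce^{-a/c}. \tag{23}
$$

For a dyadic interval $B=(jm,(j+1)m]$, with $m$ a power of two, let $\xi_{B,s}$ be the defect of the split into halves. When $m=1$, let $\xi_{B,s}=g_{B,s}$, which also obeys (23) for $s\le s_0+2$. Write $\xi_{m,s}$ for $\xi_{[1,m],s}$. The binary expansion of $n$ gives
$$
g_{[1,n],s}=\sum_{\text{dyadic }B\subset[1,n]}\xi_{B,s}+(\text{a sum of at most }\log_2N\text{ defects}). \tag{24}
$$

*Step 2: defects vary slowly with $s$.* Let $h\le t\le1$ and $|B|=m$. By Cauchy–Schwarz, $\Phi_{Q,s+t}\le(\Phi_{Q,s}\Phi_{Q,s+2t})^{1/2}$. A second application, with Lemma 1(iii) and Fatou's lemma, gives
$$
\mathbb E\exp\{\tfrac12\nabla_t^2g_{B,s}\}\le1 .
$$
Since $0\le\nabla_tF_m\le tm\rho_{\max}$, we also have $\int_{\mathcal S}-\nabla_t^2F_m(s)\,ds\le m\rho_{\max}t^2$. Hence, by (2),
$$
\int_{\mathcal S}\mathbb E\min\big(|\nabla_t^2g_{B,s}|^2,\,|\nabla_t^2g_{B,s}|\big)\,ds\le cmt^2 .
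$$
The same bound holds for $\zeta=\nabla_t^2\xi_{m,s}$, which is a signed sum of at most three such terms.

By (23), for a suitable $c$, the event $|\zeta|>c\log N$ contributes at most $1/N\le t^2$ to $\mathbb E\zeta^2$. Off this event, $\zeta^2\le c\log N\cdot\min(\zeta^2,|\zeta|)$. With $\|f\|_*^2=\int_{\mathcal S}\mathbb Ef(s)^2ds$, we conclude that
$$
\|\nabla_t^2\xi_m\|_*\le ct\sqrt{m\log N}.
$$

We pass from second to first differences as in Marchaud's inequality, using
$$
\frac{\nabla_t}t=\frac{\nabla_{2t}}{2t}-\frac{\nabla_t^2}{2t}.
$$
Apply this with $t=h,2h,4h,\dots$ until the step lies in $(1,2]$. The remaining first difference is bounded, by (23). Thus
$$
\|\nabla_h\xi_m\|_*\le ch\sqrt m\,(\log N)^{3/2}. \tag{25}
$$

Define
$$
A_N(s)=\log N+\sum_{m=1,2,4,\dots,N}\sqrt{\frac Nm\,\mathbb E|\nabla_h\xi_{m,s}|^2}+N\{2F(s)-F(s+h)-F(s-h)\}.
$$
The last term is nonnegative by concavity, and its integral over $\mathcal S$ is at most $\rho_{\max}$. So (25) gives
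$$
\int_{\mathcal S}A_N(s)\,ds\le c(\log N)^{5/2}. \tag{26}
$$

*Step 3: concentration of the information density.* Abbreviate $g_s=g_{[1,n],s}$. By the summability of $\chi$, a sum of copies of one function over $p$ consecutive disjoint blocks has variance at most $cp$ times that function's second moment. Apply this to each dyadic length in (24). We obtain
$$
\mathbb E|g_s-\mathbb Eg_s|\le c\sqrt N,\qquad \mathbb E|\nabla_hg_s-\mathbb E\nabla_hg_s|\le cA_N(s). \tag{27}
$$

By Lemma 1, we can choose $Q$ such that $g_Q=-\log\Phi_{Q,s}$ satisfies $\mathbb Ee^{|g_Q-g_s|}\le2$. Put $\jmath(x,\hat x)=g_Q(x)-s\rho(x,\hat x)$. Given $X_1^n=x$, draw $\hat X$ from $e^{\jmath(x,\hat x)}Q(d\hat x)$, and write $\rho=\rho(X_1^n,\hat X)$.

The variables $R_\pm=\pm h\rho+g_Q-g_{s\pm h}$ satisfy
$$
\mathbb Ee^{-R_\pm}=\mathbb E\{e^{g_{s\pm h}}\Phi_{Q,s\pm h}\}\le1 .
$$
Their means are therefore nonnegative. By (3),
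$$
\mathbb ER_++\mathbb ER_-\le2F_n(s)-F_n(s+h)-F_n(s-h)+2\le A_N(s)+c .
$$
So $\mathbb E|R_+|\le cA_N(s)$, by (2). Since $h\rho=R_++\nabla_hg_s+(g_s-g_Q)$, it follows from (27) that there is a number $\mu$ with
$$
\mathbb E|\jmath-\mu|\le\sigma:=c\sqrt N\,A_N(s),\qquad \sigma\ge1. \tag{28}
$$

*Step 4: a code that tolerates mismatch.* We use the Poisson functional representation of Li and El Gamal [12]. Let $\{(T_i,\hat X(i))\}$ be a Poisson process with intensity $dt\times Q$ on $(0,\infty)\times\widehat{\mathcal X}^n$, independent of the source. For each $x$, the mapping theorem shows that
$$
\mathcal E=\min_iT_ie^{-\jmath(x,\hat X(i))}
$$
is standard exponential, and that the minimizing word has law $e^{\jmath(x,\cdot)}Q$.

Define
$$
\nu(u)=\frac1{2\sigma}\Big(1+\frac{|u-\mu|}\sigma\Big)^{-2},\qquad q_i=\frac{\nu(\log T_i)}{T_i},\qquad \Sigma=\sum_iq_i .
$$
Because $\nu$ is a probability density, $\mathbb E\Sigma=1$. Assign prefix codewords with lengths $\ell_i\le\log(2\Sigma/q_i)$, and let
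$$
f(x)=\min_i\{\ell_i+s\rho(x,\hat X(i))\}
$$
be the cost of encoding $x$. Evaluating at the index that attains $\mathcal E$ gives
$$
\frac{e^{f-g_s}}\sigma\le4\,\Sigma\,\mathcal E\,e^{g_Q-g_s}\Big(1+\frac{|\jmath+\log\mathcal E-\mu|}\sigma\Big)^2 .
$$
Counting the square twice, the right side has five random factors, each with bounded mean. By Hölder's inequality, some realization of the Poisson process satisfies
$$
\mathbb E\exp\{(f-g_s-\log\sigma)/5\}\le c .
$$
Fix this code.

Let $P'$ be any law on $\mathcal X^n$, with potential $g'$. By (1) and Lemma 1(iii), $\mathbb E_{P'}(g_s-g')\le D(P'\|P^n)$. This is the portfolio inequality of Barron and Cover [22] in the present setting. Applying (1) once more,
$$
\mathbb E_{P'}f\le F(P',s)+\log\sigma+6D(P'\|P^n)+c. \tag{29}
$$

*Step 5: the universal code.* Partition $\mathbb R^k$ into lattice cubes of side $h$. Form $\Lambda_N$ by picking a point of $\Lambda$ in each cube that meets $\Lambda$, independently of $s$. Then $|\Lambda_N|\le cN^{k/2}$.

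Let $\sigma_{\theta'}(s)$ be the quantity in (28) for $P_{\theta'}$, and put $S_N(s)=\sum_{\theta'\in\Lambda_N}\sigma_{\theta'}(s)$. By (26), the inequality
$$
S_N(s)\le N^{(k+1)/2}(\log N)^4 \tag{30}
$$
fails on a set of $s$ of measure at most $c(\log N)^{-3/2}$. This is summable over powers of two. By the Borel–Cantelli lemma, for almost every $s$, (30) holds for all large $N$.

The description of $X_1^n$ has three parts:

1. A point $\theta'\in\Lambda_N$, encoded with length at most $\log(2S_N/\sigma_{\theta'})$.
2. The integer displacement $z\in\mathbb Z^k$ from the cube of $\theta'$ to the cube of $\tilde\theta_n$, encoded with length at most $c\log(2+\|z\|)$.
3. A codeword of the code that Step 4 provides for $P_{\theta'}$.

The encoder chooses $\theta'$ and the codeword to minimize the total length plus $s\rho$. The decoder takes $\hat\theta_n$ to be the center of the cube of $\tilde\theta_n$. Condition 4 gives the stated accuracy.

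To bound the cost under $P_\theta$, compare with the choice of $\theta'$ in the cube of $\theta$. The second part then has bounded expected length by Condition 4, and $D(P_\theta^n\|P_{\theta'}^n)\le c$ by Condition 3. The terms $\log\sigma_{\theta'}$ cancel between the first part and (29). With (3) and (30), this gives, uniformly in $\theta$,
$$
\Delta_\theta(C^n)\le\log S_N(s)+c\le\frac{k+1}2\log n+4\log\log n+c .
$$
This proves Theorem 2(a). A single source, with $k=0$, gives Theorem 1(b). ∎

*Remarks.* The choice $\sigma=cn$ is valid in (28) for every $s$. It gives redundancy $(\frac k2+1)\log n+O(1)$ at every multiplier.

With memory $n^2$, the encoder can instead describe the estimate from $n^2$ past letters to precision $1/n$, at an extra cost of $\frac k2\log n+O(1)$. By Pinsker's inequality, the decoder then knows $P_\theta^n$ within expected variational distance $O(n^{-1/2})$. So identification in the metric used in [2] is also compatible with per-letter redundancy $O(\log n/n)$.

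## VI. The Proof of Theorems 2(b) and 3

*Step 1: the two costs add.* Put $q(y)=e^{-\ell(y)}$, a sub-probability, and let $P_{Y,\theta}$ be the law of the message. Then
$$
\mathbb E_\theta\ell(Y)=H_\theta(Y)+D(P_{Y,\theta}\|q).
$$
Replacing the strings by a Shannon code for $P_{Y,\theta}$ shows that
$$
\Delta_\theta(C^{n,m_n})\ge\Delta_{n,\theta}^*+D(P_{Y,\theta}\|q)-\log2. \tag{31}
$$

We bound the divergence by Rissanen's volume argument [1]. Let $E_\theta=\{y:\|\hat\theta_n(y)-\theta\|\le n^{-1/2+\delta}\}$. By Fubini's theorem, $\int q(E_\theta)\,d\theta\le cn^{-k/2+k\delta}$. Outside a set of $\theta$ of measure at most $cn^{-\delta}$, we therefore have $q(E_\theta)\le n^{-k/2+(k+1)\delta}$. For such $\theta$, the log-sum inequality gives
$$
D(P_{Y,\theta}\|q)\ge P_{Y,\theta}(E_\theta)\Big(\frac k2-(k+1)\delta\Big)\log n-\log2 .
$$

For each $\theta\in\Lambda_+$, we have $P_{Y,\theta}(E_\theta)\to1$, and Theorem 1(a) bounds the first term of (31). Take $\delta<\epsilon/(k+1)$. Then each $\theta$ belongs to the set in Theorem 2(b), with the above exceptional set removed, for only finitely many $n$. These sets are measurable, because Condition 3 makes each marginal continuous in $\theta$ in total variation. Bounded convergence proves Theorem 2(b). ∎

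*Step 2: Markov chains near the uniform source.* The upper bound in Theorem 3 follows from Theorem 2(a) and Section VII. For the lower bound, we find a ball of parameters on which every good code identifies the source.

Let $z=1+(M-1)e^{-s}$ and $w(x|\hat x)=e^{-s\rho(x,\hat x)}/z$. The matrix $w$ is symmetric, stochastic and invertible. Its inverse $v$ has unit row and column sums. In the spirit of Gray [10], we show that
$$
Q(\hat x_1^n)=\sum_{x_1^n}P_\theta^n(x_1^n)\prod_iv(x_i,\hat x_i)
$$
is positive for all $n$ when every row of the transition matrix $\theta$ is close to the uniform vector $\mathbf u$.

Let $p$ be a signed row vector with sum $1$ and $\|p-\mathbf u\|_1\le\delta$. For small $\delta$ and every $\hat x$, the vector $(p_xv(x,\hat x))_x$ has sum at least $1/(2M)$. Its normalization $p'$ therefore has bounded $\ell_1$ norm. It follows that $\|p'\theta-\mathbf u\|_1\le\delta$ if the rows of $\theta$ are close enough to $\mathbf u$. Starting from the stationary distribution, induction expresses $Q(\hat x_1^n)$ as a product of these positive sums.

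Thus, on a small closed ball $\Lambda_0\subset\Lambda$, the law $P_\theta^n$ is an output law of the memoryless channel $w^n$. For every test channel,
$$
I(X;\hat X)+s\mathbb E\rho=H(X_1^n)-n\log z+\mathbb E\,D\big(P_{X|\hat X}\,\|\,w^n(\cdot|\hat X)\big).
$$
Hence $F_n(s)=H(X_1^n)-n\log z$ on $\Lambda_0$. By (3), every code satisfies
$$
\mathbb E_\theta\,D\big(P_{X|\hat X}\,\|\,w^n(\cdot|\hat X)\big)\le\Delta_\theta(C),\qquad\theta\in\Lambda_0. \tag{32}
$$
Also $F(s)\le\log(M/z)<s(1-1/M)$, by strict convexity of the exponential. After shrinking $\Lambda_0$, the multiplier $\lambda$ is therefore nontrivial throughout it.

*Step 3: compression forces identification.* By the first remark of Section V, we may restrict attention to codes with $\sup_\theta\Delta_\theta=O(\log n)$.

Let $p_{ij}(x)$ be the frequency of the pair $(i,j)$ in $x$, and let $\bar p_{ij}(\hat x)$ be its mean under $w^n(\cdot|\hat x)$. By the bounded differences inequality, $\exp\{n(p_{ij}-\bar p_{ij})^2/c\}$ has mean at most $2$ under this product law. By (1) and (32),
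$$
\mathbb E_\theta\big(p_{ij}(X_1^n)-\bar p_{ij}(\hat X_1^n)\big)^2=O(\log n/n).
$$
The pair frequencies estimate the stationary pair probabilities with mean square error $O(1/n)$, and $\theta$ is a Lipschitz function of those probabilities. So the decoder can estimate $\theta\in\Lambda_0$ from $\hat X_1^n$ with mean square error $O(\log n/n)$. Theorem 2(b), applied to $\Lambda_0$ with $k=M(M-1)$, completes the proof of Theorem 3. ∎

## VII. Examples

We check the conditions for the three kinds of source treated in [2]. In each case $\rho$ may be any bounded measurable distortion function.

**Stationary memoryless sources.** Condition 2 is immediate. Theorem 1 therefore applies to every i.i.d. source on a Polish alphabet, with no assumption that an optimal reproduction law exists. For Gaussian sources with mean and positive variance in a compact set, the divergence is at most $cn\|\theta-\theta'\|^2$. The first two sample moments give Condition 4.

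**Autoregressive sources.** Consider Gaussian AR($p$) sources with unit innovation variance and coefficients in a compact subset of the stability region.

The exponential moment in Condition 2 is nondecreasing in $m$ and $n$, by data processing. For $m,n\ge p$, the Markov property reduces the information density to that of two adjacent $p$-blocks. This is a quadratic polynomial in a Gaussian vector whose covariance is uniformly bounded and nonsingular, so it has a uniform exponential moment.

For Gaussian vectors, maximal correlation equals the largest canonical correlation [23]. Applied to the state vectors, this shows that $\chi(j)$ decays geometrically, uniformly in $\theta$. The chain rule gives the divergence bound in Condition 3. By the Yule–Walker equations, $\theta$ is a Lipschitz function of the first $p+1$ autocovariances, which gives Condition 4. The constant in Theorem 2 is $(p+1)/2$.

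**Markov and hidden Markov processes.** Let $\mathbf X$ be the output of a memoryless channel driven by a stationary, irreducible, aperiodic chain $\{S_i\}$ on $M$ states, with stationary law $\pi$. The past and future of $\mathbf X$ are independent given $S_0$, so
$$
e^{\imath(X_{-m+1}^0;X_1^n)}=\sum_j\frac{\Pr(S_0=j|X_{-m+1}^0)\Pr(S_0=j|X_1^n)}{\pi_j}\le\frac1{\min_j\pi_j}.
$$
Moreover, $\chi(j)$ is at most the maximal correlation of $S_0$ and $S_j$, which decays geometrically. Theorem 1 thus covers all these sources, including the binary symmetric Markov source beyond Gray's critical distortion.

Now fix linearly independent emission laws, and let the transition probabilities $a_{ij}\ge a_0>0$ be unknown. The preceding bounds are uniform over this family. The divergence bound in Condition 3 follows by data processing from the state chain.

Choose bounded functions $f_j$ with $\mathbb E\{f_j(X_1)|S_1=i\}=1_{\{i=j\}}$. Then $\mathbb Ef_i(X_1)f_j(X_2)=\pi_ia_{ij}$, so empirical averages give Condition 4. Theorem 2 applies with $k=M(M-1)$. The noiseless channel gives the family of Theorem 3.
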